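\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}

\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\Pb}{\mathsf{P}^{\mathrm{b}}}
\newcommand{\KP}[1]{\mathsf{K}(\mathsf{Pro}\,#1)}
\newcommand{\FP}{\mathrm{FP}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\ZZ}{\operatorname{Z}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Corollary}[Lemma]{Corollary}

\theoremstyle{definition}
\newtheorem{Setup}[Lemma]{Setup}
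\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Construction}[Lemma]{Construction}
\newtheorem{Remark}[Lemma]{Remark}
\newtheorem{Example}[Lemma]{Example}

\begin{document}

\title[Complexes of projectives without coherence]
{Compact generation of the homotopy category of projective modules
without coherence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The homotopy category of complexes of projective modules is shown to
be compactly generated over every pseudo-coherent algebra over a
coherent ring, for instance over every flat finitely presented
commutative algebra. Such algebras need not be coherent. For an
arbitrary ring, compact generation is shown to be equivalent to a
nilpotence condition on syzygies. It fails for the group algebra of
any group containing Thompson's group $F$.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

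Much of the theory of triangulated categories, from Brown
representability to Thomason localization, is applied by first
checking that a category is compactly generated. For $\KP{A}$, the
homotopy category of complexes of projective left modules over a ring
$A$, this was done by J{\o}rgensen \cite{Jorgensen} when $A$ is
coherent and its flat left modules have finite projective dimension.
He also showed that the compact objects are then dual to the finite
derived category of right modules. Neeman \cite{NeemanFlat} proved
that right coherence is enough. He described the compact objects over
any ring, and gave a ring over which they do not generate.

Coherence is easily lost. Soublin \cite{Soublin} found a commutative
coherent ring $B$ for which $B[x]$ is not coherent. So the theorem of
J{\o}rgensen and Neeman does not cover the affine line over a coherent
base, let alone a singular family.

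The main result of this paper is that compact generation survives
where coherence does not. Recall that a module is of type
$\FP_\infty$ if it has a resolution by finitely generated projective
modules. Let $B$ be a right coherent ring and let $A$ be the quotient
of $B[x_1,\dots,x_n]$ by finitely many central elements. Theorem
\ref{thm:main} says:
\begin{quote}
{\em If $A$ is of type $\FP_\infty$ as a right
$B[x_1,\dots,x_n]$-module, then $\KP{A}$ is compactly generated.}
\end{quote}
The case $A=B$ is Neeman's theorem. For commutative $B$ the result
covers all pseudo-coherent $B$-algebras, among them all flat finitely
presented algebras and all local complete intersections. Neither
hypothesis can be dropped. The conclusion holds for all finitely
presented algebras over a commutative ring $B$ only if all polynomial
rings over $B$ are coherent (corollary \ref{cor:converse}), and it can
fail for a hypersurface in a non-coherent ring of finite weak global
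dimension (example \ref{exa:base}).

These limits are found by means of an exact criterion which holds for
every ring. Consider sequences $M_0,M_1,\dots$ of finitely presented
right modules with homomorphisms $M_{i+1}\to\Omega M_i$, where
$\Omega$ denotes the syzygy. Theorem \ref{thm:criterion} says:
\begin{quote}
{\em $\KP{A}$ is compactly generated if and only if, for each such
sequence, one of the composites $M_n\to\Omega^nM_0$ factors through a
module of type $\FP_\infty$.}
\end{quote}

Group algebras are another source of non-coherent rings. Over a
field $k$, the category $\KP{kG}$ is compactly generated when $G$ has
a finite dimensional classifying space for proper actions
\cite{GomezPol}, and Kendall \cite{Kendall} proved compact generation
of the stable module category for the groups in Kropholler's
hierarchy. Thompson's group $F$ is the standard example outside the
hierarchy \cite{Kropholler}. Theorem \ref{thm:Thompson} shows that
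$\KP{kG}$ is not compactly generated when $G$ contains $F$, although
$F$ is torsion-free and of type $\FP_\infty$.

Several ideas are borrowed. Modules of type $\FP_\infty$ were made
the substitute for finitely presented modules over general rings by
Bravo, Gillespie and Hovey \cite{BGH}. The proof of the main theorem
cuts $A$ into generically smooth strata and resolves the diagonal, as
Rouquier does for varieties in \cite{Rouquier}. The difficulty is that
a module of type $\FP_\infty$ on a stratum has no evident extension to
a compact object. The last part of the argument which overcomes this
adapts Efimov's proof that a dualizable extension of compactly
generated categories is compactly generated \cite[sec.\ 6]{Efimov},
and goes back to Thomason's use of $K\oplus\Sigma K$ in \cite{TT}. The
complexes in section \ref{sec:groups} are modelled on the polyhedral
products used for wreath products in \cite{BCK}.

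One question is left open. Corollary \ref{cor:converse} gives a
family of finitely presented algebras in which pseudo-coherence is
equivalent to compact generation, but I do not know whether this is
so for every finitely presented algebra over a commutative coherent
ring.

\section{Good modules}
\label{sec:good}

\begin{Setup}
\label{set:good}
In this section, $A$ is any ring. The objects of $\KP{A}$ consist of
left modules; other modules are right modules unless the contrary is
stated. Complexes are indexed homologically, and $\ZZ_n$ denotes
cycles.

A complex $X$ is {\em of finite type} if each $X_i$ is finitely
generated projective and $X_i=0$ for $i\ll0$. Its dual
$X^*=\Hom_A(X,A)$ is an object of $\KP{A}$. Write $\sD$ for the derived
category of right modules, $\sP\subseteq\sD$ for the objects isomorphic
to complexes of finite type, and $\Pb\subseteq\sP$ for those with
bounded homology.
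\end{Setup}

The following facts are standard; see \cite[sec.\ 1]{Bieri} and
\cite[Tag 064N]{Stacks}. The subcategory $\sP$ is thick. A module lies
in $\sP$ if and only if it is of type $\FP_\infty$. A complex of
modules of type $\FP_\infty$ which vanishes in low degrees lies in
$\sP$. If $A$ is right coherent, then all finitely presented modules
are of type $\FP_\infty$, and $\Pb$ is the finite derived category.

Two results of Neeman will be used.

\begin{Theorem}[{\cite[prop.\ 7.12 and thm.\ 8.6]{NeemanFlat}}]
\label{thm:Neeman}
\leavevmode
\begin{enumerate}
\item Up to isomorphism, the compact objects of $\KP{A}$ are the
complexes $X^*$ where $X$ is of finite type and has bounded homology.
\item If $Q$ is in $\KP{A}$ and $M\otimes_AQ$ is exact for each module
$M$, then $Q\cong0$.
\end{enumerate}
\end{Theorem}

For $Q$ in $\KP{A}$, the functor $-\otimes_AQ$ preserves short exact
sequences, so it sends bounded exact complexes to exact complexes.
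Hence it induces a triangulated functor on the bounded derived
category.

\begin{Definition}
An object $Q$ of $\KP{A}$ is {\em invisible} if each morphism from a
compact object to $Q$ is zero. A module or bounded complex $M$ is {\em
good} if $M\otimes_AQ$ is exact for each invisible $Q$.
\end{Definition}

Thus $\KP{A}$ is compactly generated precisely when all invisible
objects are zero. The class of good modules is closed under direct
summands and filtered colimits, and if it contains two terms of a
short exact sequence then it contains the third.

Let $\tau_nX$ be the quotient complex
$\operatorname{Coker}(X_{n+1}\to X_n)\to X_{n-1}\to\cdots$ of $X$.

\begin{Lemma}
\label{lem:tower}
Let $X$ be of finite type and let $Q$ be in $\KP{A}$. If
$\HH_i(X)\otimes_AQ$ is exact for each $i>n$, then there is a
quasi-isomorphism $\Hom_A(X^*,Q)\to\tau_nX\otimes_AQ$.
\end{Lemma}

\begin{proof}
In degree $m$, the complex $\Hom_A(X^*,Q)$ is
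$\prod_iX_i\otimes_AQ_{m-i}$. So it is the inverse limit of the
complexes $\tau_iX\otimes_AQ$. The map $\tau_iX\to\tau_{i-1}X$ is
surjective, and its kernel is quasi-isomorphic to $\Sigma^i\HH_i(X)$.
Hence the tower consists of surjective quasi-isomorphisms from level
$n$ upwards, and its limit is quasi-isomorphic to the $n$'th term.
\end{proof}

\begin{Lemma}
\label{lem:good}
Bounded complexes in $\Pb$ are good; in particular, so are modules of
type $\FP_\infty$ and flat modules. Moreover, the following are
equivalent.
\begin{enumerate}
\item $\KP{A}$ is compactly generated.
\item Each module is good.
\item Each finitely presented cyclic module is good.
\end{enumerate}
\end{Lemma}

\begin{proof}
If $X$ is of finite type with bounded homology, then $X^*$ is compact,
so lemma \ref{lem:tower} shows that $\tau_nX$ is good for $n\gg0$.
Flat modules are filtered colimits of finitely generated free modules.

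It is clear that (1) implies (3). Condition (3) implies (2), because
all modules are obtained from finitely presented cyclic ones by
filtered colimits and extensions. And (2) implies (1) by theorem
\ref{thm:Neeman}(2).
\end{proof}

\begin{Proposition}
\label{pro:factor}
Let $X$ be an object of $\sP$ whose homology modules are good. Then
each morphism in $\sD$ from $X$ to a complex $V$ with bounded homology
factors through an object of $\Pb$.
\end{Proposition}

\begin{proof}
We may take $X$ of finite type and $V$ bounded. Let $\sL$ be the
localizing subcategory of $\KP{A}$ generated by the compact objects.
By \cite[lem.\ 1.7]{NeemanLoc} there is a distinguished triangle
$L\to X^*\to Q\to$ with $L$ in $\sL$ and $Q$ invisible. Lemma
\ref{lem:tower}, with $n\ll0$, shows that $X^*\to Q$ is zero. So $X^*$
is a direct summand of $L$ and lies in $\sL$.

The functor $H=\HH_0(V\otimes_A-)$ on $\KP{A}$ is homological and
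preserves coproducts. Its restriction to the compact objects, being
homological, is a filtered colimit of functors $\Hom(C_i,-)$ with $C_i$
compact; see \cite[sec.\ 2]{Krause}. This gives a transformation
$\varinjlim\Hom(C_i,-)\to H$ between homological functors on $\KP{A}$
which preserve coproducts. It is bijective on compact objects, hence
on $\sL$. So each element of $H(X^*)$ comes from $H(C)$ along a
morphism $C\to X^*$ with $C$ compact.

By theorem \ref{thm:Neeman}(1), we may suppose that $C\to X^*$ is the
dual of a chain map $X\to Y$, where $Y$ is of finite type with bounded
homology. Since $V$ is bounded, $H(Y^*)\cong\Hom_{\sD}(Y,V)$ naturally
for complexes $Y$ of finite type. This proves the proposition.
\end{proof}

\section{Lifting from a localization}
\label{sec:lifting}

\begin{Setup}
\label{set:lifting}
In this section, $A$ is a ring and $d\geq0$ an integer such that, for
each set $J$, the left module $A^J$ has flat dimension at most $d$.
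\end{Setup}

To {\em attach a cell} of degree $j$ to a complex means to add a free
generator in degree $j$ whose boundary is a given cycle.

\begin{Lemma}
\label{lem:kill}
Let $Y$ be a complex of finite type in non-negative degrees, and let
$j\geq d+1$. One can attach to $Y$ finitely many cells, all of degree
at least $j-d+1$, so that each element of $\ZZ_j(Y)$ becomes a
boundary.
\end{Lemma}

\begin{proof}
By attaching cells of degrees at least $j-d+1$, perhaps infinitely
many, we obtain a complex $G\supseteq Y$ with $\HH_i(G)=0$ for
$i\geq j-d$. Put $J=\ZZ_j(Y)$. As $G$ is a complex of projective
modules in non-negative degrees and $A^J$ has flat dimension at most
$d$, we have $\HH_j(G\otimes_AA^J)=0$.

Now $Y\otimes_AA^J=Y^J$, and the family $(z)_{z\in J}$ is a cycle of
degree $j$ in this complex. So it is the boundary of an element of
$G\otimes_AA^J$. That element lies in $Y'\otimes_AA^J=(Y')^J$ for a
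subcomplex $Y'$ consisting of $Y$ and finitely many of the cells.
Taking coordinates shows that each $z$ in $J$ is a boundary in $Y'$.
\end{proof}

\begin{Lemma}
\label{lem:enlarge}
Let $X$ be a complex of finite type in non-negative degrees. There is
a complex $Y\supseteq X$ of finite type, equal to $X$ in degrees
$\leq1$, such that the inclusion $X\to Y$ factors through a complex
with bounded homology.
\end{Lemma}

\begin{proof}
Attach cells of degrees at least $d+2$ to $X$ to obtain a complex $G$
with $\HH_i(G)=0$ for $i>d$. Let $G^{(j)}$ consist of $X$ and the cells
of degrees at most $j$, and put $Y^{(d+1)}=G^{(d+1)}=X$.

Suppose that $j\geq d+1$, and that we have a complex
$Y^{(j)}\supseteq X$ of finite type and a chain map
$G^{(j)}\to Y^{(j)}$ which is the identity on $X$. Let $Y^{(j+1)}$ be
obtained from $Y^{(j)}$ by lemma \ref{lem:kill}. The boundaries of the
$(j+1)$-cells of $G$ are sent to cycles of $Y^{(j)}$, and these bound
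in $Y^{(j+1)}$. So the chain map extends to $G^{(j+1)}\to Y^{(j+1)}$.

The cells added in this step have degrees at least $j-d+1\geq2$. Hence
$Y=\bigcup_jY^{(j)}$ is of finite type and equals $X$ in degrees
$\leq1$. By construction, $X\to Y$ factors through $G$.
\end{proof}

A central element as a subscript denotes localization.

\begin{Remark}
\label{rmk:torsion}
Let $a_1,\dots,a_s$ be central, and suppose that all modules
annihilated by $a_1,\dots,a_s$ are good. Then so is each module $M$
with $M_{a_i}=0$ for all $i$. Indeed, a finitely generated submodule
of $M$ is annihilated by a power of the ideal $(a_1,\dots,a_s)$, so it
has a finite filtration with good quotients.
\end{Remark}

\begin{Proposition}
\label{pro:lifting}
Let $g,z_1,\dots,z_r$ be central elements of $A$, and suppose that all
modules annihilated by $g,z_1,\dots,z_r$ are good. Let $N$ be an
$A_g$-module of type $\FP_\infty$ which is annihilated by
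$z_1,\dots,z_r$. Then $N$ is good as an $A$-module.
\end{Proposition}

\begin{proof}
Let $\sT$ be the triangulated subcategory of $\sP$ consisting of the
objects $W$ with $W_a\cong0$ for each $a$ in $\{g,z_1,\dots,z_r\}$.
Let $\sQ$ be the Verdier quotient of $\sD$ by the thick subcategory of
complexes with bounded homology.

First, I claim that for $W$ in $\sT$, each morphism $W\to V$ in $\sD$
to a complex with bounded homology factors through $\sT\cap\Pb$. By
remark \ref{rmk:torsion} and proposition \ref{pro:factor}, it factors
as $W\to C\to V$ with $C$ in $\Pb$. Let $a$ be one of
$g,z_1,\dots,z_r$. Since $W$ is in $\sP$ and $C$ has bounded homology,
\[
  \Hom_{\sD}(W,C)_a\cong\Hom_{\sD}(W_a,C_a)=0.
\]
So a power $a^e$ annihilates $W\to C$, which therefore factors through
the fibre of $a^e\colon C\to C$. Replace $C$ by this fibre, and do so
for each $a$ in turn. The resulting object is in $\sT\cap\Pb$.

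The claim has the following consequence.
\begin{itemize}
\item[$(*)$] If $W$ is in $\sT$, then each morphism $W\to U$ in $\sQ$
is given by a fraction $W\leftarrow W'\to U$ with $W'$ in $\sT$.
\end{itemize}
To see this, start with any fraction $W\stackrel{s}{\leftarrow}U'\to
U$. The morphism from $W$ to the cone of $s$ factors through an object
$C$ of $\sT\cap\Pb$. Let $W'$ be the fibre of $W\to C$. Then $W'$ is
in $\sT$, and $W'\to W$ is invertible in $\sQ$ and factors through $s$.

Secondly, let us construct models for $N$ over $A$. Let $X$ be a
complex of finite type in non-negative degrees with
$\HH_0(X)_g\cong N$. If $X_g$ is exact in degrees $1,\dots,j-1$, then
$\ZZ_j(X_g)=\ZZ_j(X)_g$ is finitely generated by Schanuel's lemma, as
$N$ is of type $\FP_\infty$. So by attaching finitely many cells in
each degree $\geq2$, we can enlarge $X$ to a complex whose
localization is a resolution of $N$.

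Apply this to a presentation matrix of $N$ with denominators cleared,
and call the result $X$. Then apply it to the complex $Y\supseteq X$
of lemma \ref{lem:enlarge}, and call the result $X'$. The inclusion
$X\to X'$ is zero in $\sQ$, and $X_g\to X'_g$ is a quasi-isomorphism.
Tensor over the centre of $A$ with the Koszul complex on
$z_1,\dots,z_r$. This gives a distinguished triangle
\[
  K\longrightarrow K'\longrightarrow W\longrightarrow\Sigma K
\]
in $\sP$, where $W$ is in $\sT$ and $K\to K'$ is zero in $\sQ$. Since
the $z_i$ annihilate $N$, the module $N$ is a direct summand of $K_g$
in $\sD$.

Finally, $W\cong K'\oplus\Sigma K$ in $\sQ$. The idempotent
endomorphism of $W$ which projects onto $K'$ has cone
$\Sigma K\oplus\Sigma^2K$. By $(*)$, this cone is isomorphic in $\sQ$
to an object of $\sT$. Applying $(*)$ to the isomorphism gives a
morphism
\[
  W''\longrightarrow\Sigma K\oplus\Sigma^2K
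\]
in $\sD$ which is invertible in $\sQ$, with $W''$ in $\sT$. Its cone
$C$ lies in $\sP$ and is zero in $\sQ$, so $C$ is in $\Pb$. Represent
$C$ by a bounded complex. It is good by lemma \ref{lem:good}, and so
is $C_g$, which is a filtered colimit of copies of $C$. But
$C_g\cong\Sigma K_g\oplus\Sigma^2K_g$ has $\Sigma N$ as a direct
summand. Hence $N$ is good.
\end{proof}

\section{Pseudo-coherent algebras}
\label{sec:algebras}

\begin{Setup}
\label{set:algebras}
In this section, $B$ is a right coherent ring,
$P=B[x]=B[x_1,\dots,x_n]$, and $I$ is an ideal of $P$ generated by
finitely many central elements. The ring $A=P/I$ is assumed to be of
type $\FP_\infty$ as a right $P$-module.

Let $R$ be the subring of the centre of $B$ generated by the
coefficients of the generators of $I$. Then $R[x]$ is noetherian and
maps to the centre of $A$.
\end{Setup}

\begin{Remark}
\label{rmk:change}
Let $S\to S'$ be a ring homomorphism with $S'$ of type $\FP_\infty$ as
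a right $S$-module. Then an $S'$-module $M$ is of type $\FP_\infty$
over $S'$ if and only if it is so over $S$. In one direction, $M$ has
a resolution by $S$-modules of type $\FP_\infty$. In the other, $M$ is
finitely generated over $S'$, the kernel of a surjection $(S')^m\to M$
is again of type $\FP_\infty$ over $S$, and the argument can be
repeated.
\end{Remark}

\begin{Lemma}
\label{lem:products}
For each set $J$, the left $A$-module $A^J$ has flat dimension at most
$n$.
\end{Lemma}

\begin{proof}
Since $B$ is right coherent, $P^J$ is a flat left $B$-module by Chase's
theorem \cite[thm.\ 2.1]{Chase}. The Koszul complex on the operators
$x_i\otimes1-1\otimes x_i$ of $P\otimes_BP^J$ is therefore a flat
resolution of $P^J$ over $P$ of length $n$. Since $A$ is of type
$\FP_\infty$ over $P$, we have $A\otimes_PP^J\cong A^J$ and
$\Tor^P_i(A,P^J)=0$ for $i>0$. So tensoring the resolution with $A$
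gives a flat resolution of $A^J$.
\end{proof}

\begin{Lemma}
\label{lem:generic}
Let $\fp$ be a prime ideal of $R[x]$ containing the generators of $I$.
There is an element $g$ of $R[x]\setminus\fp$ with the following
property. If the $A_g$-modules of type $\FP_\infty$ annihilated by
$\fp$ are good as $A$-modules, then so are all $A_g$-modules
annihilated by $\fp$.
\end{Lemma}

\begin{proof}
Put $\fq=\fp\cap R$, $\overline R=R/\fq$ and $C=R[x]/\fp$, and let $K$
be the fraction field of $\overline R$. There is a finite purely
inseparable extension $K'$ of $K$ such that
$(C\otimes_{\overline R}K')_{\red}$ is geometrically reduced over $K'$
\cite[prop.\ 4.6.6]{EGA}, and hence generically smooth. Choose a finite
$\overline R$-subalgebra $R'\subseteq K'$ with fraction field $K'$.

The finite morphism $\Spec(C\otimes_{\overline R}R')_{\red}\to\Spec C$
has just one point over the generic point, and the source is smooth
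over $R'$ at that point. The non-smooth locus thus has a closed image
which misses the generic point. So there is $g$ in
$R[x]\setminus\fp$ such that
\[
  E=(C_g\otimes_{\overline R}R')_{\red}
\]
is smooth over $R'$. Choose $f$ in $R\setminus\fq$ such that $R'_f$ is
free over $\overline R_f$, and replace $g$ by $fg$. Write $S=R'_f$ and
$B'=B\otimes_RS$.

Let $M$ be an $A_g$-module annihilated by $\fp$, that is, a module over
$B\otimes_RC_g$. It is a direct summand of
$M\otimes_{\overline R_f}S$. The nilradical of
$C_g\otimes_{\overline R}R'$ is nilpotent, so
$M\otimes_{\overline R_f}S$ has a finite filtration whose quotients are
modules over $B\otimes_RE=B'\otimes_SE$. To show that $M$ is good, we
may therefore suppose that $M$ is a module over $B'\otimes_SE$.

As $E$ is smooth over $S$, it has a finite resolution by finitely
generated projective modules over $E\otimes_SE$. These are flat over
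$E$, so the resolution stays exact under $M\otimes_E-$. Hence $M$ has
a finite resolution by direct summands of finite sums of copies of
$M\otimes_SE$, where $B'$ acts on the first factor and $E$ on the
second. Moreover, $M$ is a filtered colimit of finitely presented
$B'$-modules $L$. It is consequently enough to prove that each
$L\otimes_SE$ is of type $\FP_\infty$ over $A_g$.

The ring $B'$ is finitely presented as a module over the right coherent
ring $B_f$. So $L$ is of type $\FP_\infty$ over $B_f$, and $L[x,y]$ is
of type $\FP_\infty$ over $B_f[x,y]$, where $y$ is a new variable. Let
$y$ act on $E$ as $g^{-1}$. Then $E$ has a resolution by finitely
generated free modules over the noetherian ring $S[x,y]$. Both $E$ and
these modules are flat over $S$. Applying $L\otimes_S-$ thus gives a
resolution of $L\otimes_SE$ by finite sums of copies of $L[x,y]$. So
$L\otimes_SE$ is of type $\FP_\infty$ over $B_f[x,y]$.

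Lastly, $A_g$ is of type $\FP_\infty$ over $P_g=B_f[x,y]/(gy-1)$, and
$gy-1$ is a central non-zero-divisor. Two applications of remark
\ref{rmk:change} show that $L\otimes_SE$ is of type $\FP_\infty$ over
$P_g$, and then over $A_g$.
\end{proof}

\begin{Theorem}
\label{thm:main}
The category $\KP{A}$ is compactly generated. Its subcategory of
compact objects is dual to $\Pb$.
\end{Theorem}

\begin{proof}
The second statement follows from theorem \ref{thm:Neeman}(1), the
duality being $(-)^*$. For the first, by lemma \ref{lem:good} it must
be shown that all modules are good.

Suppose not. Among the ideals of $R[x]$ which annihilate some
$A$-module that is not good, choose a maximal one $\fp$. It is a
proper ideal and contains the generators of $I$. Let $M$ be a module
which is annihilated by $\fp$ and is not good.

The ideal $\fp$ is prime. For if $ab$ is in $\fp$ while $a$ and $b$
are not, then $Ma$ is annihilated by $\fp+(b)$ and $M/Ma$ by
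$\fp+(a)$. Both would be good, and so would $M$.

Take $g$ from lemma \ref{lem:generic}, and let $z_1,\dots,z_r$ generate
$\fp$. By maximality, all modules annihilated by $g,z_1,\dots,z_r$ are
good. By lemma \ref{lem:products}, proposition \ref{pro:lifting}
applies, and it verifies the hypothesis of lemma \ref{lem:generic}.
Hence $M_g$ is good. The kernel and cokernel of $M\to M_g$ are good by
remark \ref{rmk:torsion}. So $M$ is good, a contradiction.
\end{proof}

\begin{Corollary}
\label{cor:flat}
Let $B$ be a commutative coherent ring and $A$ a commutative
$B$-algebra. If $A$ is pseudo-coherent over $B$, in particular if it is
flat and finitely presented or a local complete intersection, then
$\KP{A}$ is compactly generated.
\end{Corollary}

\begin{proof}
Pseudo-coherence means that $A$ is a quotient of some
$B[x_1,\dots,x_n]$ which is of type $\FP_\infty$ as a module, and this
forces the ideal to be finitely generated. Flat finitely presented
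algebras are pseudo-coherent by \cite[Tag 0695]{Stacks}, and local
complete intersections are so by means of Koszul resolutions.
\end{proof}

\section{Arbitrary rings}
\label{sec:criterion}

\begin{Setup}
\label{set:criterion}
In this section, $A$ is again any ring. For a module $M$, the kernel
of a surjection from a projective module to $M$ is denoted by
$\Omega M$. This defines an endofunctor of the stable category of
modules modulo projectives.
\end{Setup}

\begin{Definition}
A {\em syzygy chain} is a sequence $M_0,M_1,\dots$ of finitely
presented modules with homomorphisms
$\varphi_i\colon M_{i+1}\to\Omega M_i$. Define
$\psi_n\colon M_n\to\Omega^nM_0$ by $\psi_0=\operatorname{id}$ and
$\psi_{n+1}=\Omega\psi_n\circ\varphi_n$. The chain {\em terminates} if
some $\psi_n$ factors through a module of type $\FP_\infty$.
\end{Definition}

Termination depends only on the chain in the stable category. This is
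because a homomorphism from $M_n$ which factors through a projective
module also factors through a finitely generated free module.

\begin{Theorem}
\label{thm:criterion}
The following are equivalent.
\begin{enumerate}
\item $\KP{A}$ is compactly generated.
\item Each syzygy chain terminates.
\item Each syzygy chain with $M_0$ cyclic terminates.
\end{enumerate}
\end{Theorem}

\begin{proof}
Assume (1), and let a syzygy chain be given. We may suppose that
$\Omega M_i$ is the kernel of a surjection $X_i\to M_i$ with $X_i$
finitely generated projective. The composites
\[
  X_{i+1}\longrightarrow M_{i+1}
  \stackrel{\varphi_i}{\longrightarrow}\Omega M_i\subseteq X_i
\]
make $X$ a complex of finite type with a chain map $X\to M_0$. Let $G$
be a projective resolution of $M_0$. By lemma \ref{lem:good} and
proposition \ref{pro:factor}, there are chain maps $X\to Y\to G$ whose
composite $\gamma$ lifts $X\to M_0$, where $Y$ is of finite type with
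bounded homology. For $n\geq1$ consider
\[
  M_n\stackrel{\varphi_{n-1}}{\longrightarrow}\ZZ_{n-1}(X)
  \longrightarrow\ZZ_{n-1}(Y)\longrightarrow\ZZ_{n-1}(G)=\Omega^nM_0.
\]
This composite represents $\psi_n$, by induction: $\gamma_n$ lifts it
to $X_n\to G_n$, so the restriction of $\gamma_n$ to $\Omega M_n$
represents $\Omega\psi_n$. For $n\gg0$ the module $\ZZ_{n-1}(Y)$ is
resolved by $\cdots\to Y_{n+1}\to Y_n$, so it is of type $\FP_\infty$.
This proves (2), and (2) trivially implies (3).

Now assume that (1) fails. By lemma \ref{lem:good} there are a
finitely presented cyclic module $M_0$ and an invisible $Q$ such that
$h_m=\HH_m(-\otimes_AQ)$ has a non-zero element $\xi_0$ in $h_0(M_0)$.
Projective modules are good, so the $h_m$ are functors on the stable
category and there are natural isomorphisms
$h_m(M)\cong h_{m-1}(\Omega M)$.

Suppose that $\xi_i$ in $h_{-i}(M_i)$ has been chosen. Since
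$\Omega M_i$ is a filtered colimit of finitely presented modules, the
corresponding element of $h_{-i-1}(\Omega M_i)$ is the image of some
$\xi_{i+1}$ in $h_{-i-1}(M_{i+1})$ under a homomorphism
$\varphi_i\colon M_{i+1}\to\Omega M_i$ with $M_{i+1}$ finitely
presented. In the resulting syzygy chain, $\psi_n$ sends $\xi_n$ to
the non-zero element of $h_{-n}(\Omega^nM_0)$ corresponding to $\xi_0$.
So $\psi_n$ does not factor through a good module, and (3) fails.
\end{proof}

The criterion shows how far theorem \ref{thm:main} can be pushed.

\begin{Proposition}
\label{pro:square}
Let $P$ be a commutative ring, $I$ a finitely generated ideal, and
$A=P[\varepsilon]/(\varepsilon^2,\varepsilon I)$. If $\KP{A}$ is
compactly generated, then $P/I$ is of type $\FP_\infty$ over $P$.
\end{Proposition}

\begin{proof}
The $A$-module $N=P/I=A/(I,\varepsilon)$ is finitely presented, and
\[
  \Omega N=I\oplus\varepsilon A\cong I\oplus N.
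\]
Take each $M_i$ to be $N$ and each $\varphi_i$ to be the inclusion of
the summand. Then each $\psi_n$ is a split monomorphism in the stable
category. By theorem \ref{thm:criterion}, $N$ is a direct summand of
an $A$-module of type $\FP_\infty$. Hence $N$ and $I$ are of type
$\FP_\infty$ over $A$.

Over $P$, the module $N$ is of type $\FP_1$. Suppose that it is of
type $\FP_m$, that is, it has a projective resolution which is finitely
generated in degrees $\leq m$. Then so is $A\cong P\oplus N$, and hence
so is $I$, which has a resolution by finitely generated free
$A$-modules. Therefore $N=P/I$ is of type $\FP_{m+1}$ over $P$.
\end{proof}

\begin{Corollary}
\label{cor:converse}
Let $B$ be a commutative ring, and consider commutative $B$-algebras
$A$.
\begin{enumerate}
\item $B$ is coherent if and only if $\KP{A}$ is compactly generated
for each $A$ which is finitely presented as a $B$-module.
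\item All the rings $B[x_1,\dots,x_n]$ are coherent if and only if
$\KP{A}$ is compactly generated for each finitely presented algebra
$A$.
\item Let $B$ be coherent, let $I$ be a finitely generated ideal of
$P=B[x_1,\dots,x_n]$, and put
$A=P[\varepsilon]/(\varepsilon^2,\varepsilon I)$. Then $\KP{A}$ is
compactly generated if and only if $A$ is pseudo-coherent over $B$.
\end{enumerate}
\end{Corollary}

\begin{proof}
In (1) and (2), the condition on $B$ makes each $A$ coherent, so
theorem \ref{thm:main} applies. Conversely, proposition
\ref{pro:square} shows that each finitely generated ideal of $B$,
respectively of $B[x_1,\dots,x_n]$, is finitely presented.

In (3), one direction is corollary \ref{cor:flat}. For the other,
proposition \ref{pro:square} shows that $A\cong P\oplus P/I$ is of type
$\FP_\infty$ over $P$. An exact sequence
$0\to A\otimes_PP[\varepsilon]\to A\otimes_PP[\varepsilon]\to A\to0$
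then shows that it is of type $\FP_\infty$ over $P[\varepsilon]$.
\end{proof}

\begin{Example}
\label{exa:base}
In theorem \ref{thm:main}, it is not enough to assume that $\KP{B}$ is
compactly generated. Let $V$ be a valuation ring with value group
$\mathbb Q$, maximal ideal $\fm$, residue field $k$ and fraction field
$K$. The ideal $\fm$ is flat and $\fm\otimes_V\fm=\fm$. Put
\[
  B=V[x^2]\oplus\fm xV[x^2]\subseteq V[x],
  \qquad A=B/x^2B=V\oplus\fm x.
\]
As $x^2$ is a non-zero-divisor, $A$ is of type $\FP_\infty$ over $B$.

The ring $B$ has finite weak global dimension. Indeed,
$\fn=\fm\otimes_VB=\fm V[x]$ is a flat ideal of $B$ with
$B/\fn=k[x^2]$. For a $B$-module $M$, the kernel and cokernel of
$\fm\otimes_VM\to M$ are $k[x^2]$-modules, so have flat dimension at
most $2$ over $B$. The module $\fm\otimes_VM=\fn\otimes_BM$ is a
$V[x]$-module, so has a flat resolution of length $2$ over $V[x]$.
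Applying $\fm\otimes_V-$ turns this into a resolution of the same
module by filtered colimits of finite sums of copies of $\fn$, and
these are flat over $B$. Thus $M$ has flat dimension at most $3$. It
follows that each $B$-module is good, so $\KP{B}$ is compactly
generated.

The local ring $A$ is flat over $V$ with $A\otimes_Vk=k$. So $k$ has
flat dimension at most $1$ over $A$, and minimal resolutions show that
$A$-modules of type $\FP_\infty$ have finite projective dimension.
Choose $t\neq0$ in $\fm$, and put $\varepsilon=tx$ and
$M=A/\varepsilon A$. Multiplication by $\varepsilon$ gives
$M\to\varepsilon A=\Omega M$, and hence a syzygy chain with each
$M_i=M$. Over $A\otimes_VK=K[\varepsilon]/(\varepsilon^2)$, each
$\psi_n$ becomes a stable automorphism of the non-projective module
$K$, while modules of finite projective dimension become projective.
So the chain does not terminate, and $\KP{A}$ is not compactly
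generated.
\end{Example}

\section{The group algebra case}
\label{sec:groups}

\begin{Setup}
\label{set:groups}
In this section, $k$ is a field, $F$ is Thompson's group of dyadic
piecewise linear homeomorphisms of $[0,1]$, and $D$ is the set of
dyadic rationals in $(0,1)$. Put $\Gamma=\BZ\wr\BZ$, and let
$W=\Gamma^{(D)}\rtimes F$ be the restricted permutational wreath
product.
\end{Setup}

The group $F$ is of type $\FP_\infty$ \cite{BrownGeoghegan}. It
preserves the order of $D$ and acts transitively on the subsets with
$s$ elements, with stabilizers isomorphic to $F^{s+1}$
\cite[sec.\ 4]{CFP}. It contains a copy of $\Gamma$ \cite{GubaSapir}.
The group $\Gamma$ is finitely generated, but $\HH_2(\Gamma;k)$ is
infinite dimensional, since it contains the $\BZ$-coinvariants of
$\bigwedge^2k[t,t^{-1}]$.

The following embedding is of a standard kind.

\begin{Lemma}
\label{lem:embedding}
The group $F$ contains a copy of $W$.
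\end{Lemma}

\begin{proof}
For binary words $w$, define intervals $J_w$ and {\em gaps} $G_w$ as
follows. Start with $J_\emptyset=[0,1]$, and let $J_{w0}$ be the first
half of $J_w$, $G_w$ the third quarter, and $J_{w1}$ the last quarter.
A finite binary tree divides $[0,1]$ into the intervals $J_w$ of its
leaves, alternating with the gaps $G_w$ of its inner vertices.

An element of $F$ is given by a pair of trees with equally many leaves
\cite[sec.\ 2]{CFP}. Send it to the map which carries the first
subdivision to the second and is affine on each piece. This map lies
in $F$, and it is unchanged when corresponding carets are added to the
two trees. We obtain a homomorphism $F\to F$ whose image permutes the
gaps by affine maps.

Identify $G_w$ with the midpoint of the standard dyadic interval with
address $w$. The action on the gaps is then the usual action of $F$ on
$D$, which is faithful. Place a copy of $\Gamma\subseteq F$ on each
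gap by affine rescaling. These copies and the image of $F$ generate a
group isomorphic to $W$.
\end{proof}

\begin{Construction}
\label{con:T}
Let $E$ be a free resolution of $k$ over $k\Gamma$ with $E_0=k\Gamma$
and $E_1$ of finite rank, and fix bases. Call a subcomplex $Y$ {\em
finite} if it contains $E_0$ and $E_1$ and is spanned by finitely many
basis elements. The smallest finite subcomplex is $Y^0=(E_1\to E_0)$.

For $Y$ finite or $Y=E$, let $T(Y)$ be the colimit of the tensor
products $\bigotimes_{s\in S}Y$ over $k$, where $S$ runs through the
finite subsets of $D$ and the transition maps insert the element $1$ of
$Y_0$. The group $\Gamma^{(D)}$ acts on the factors and $F$ permutes
them, without signs because it preserves their order. So $T(Y)$ is a
complex of $kW$-modules. By the K\"unneth formula $T(E)$ is a
resolution of $k$, and it is the directed union of the $T(Y)$ with $Y$
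finite.
\end{Construction}

\begin{Lemma}
\label{lem:T}
Let $Y$ be finite. Then $T(Y)$ consists of $kW$-modules of type
$\FP_\infty$, and $\HH_mT(Y^0)\to\HH_mT(Y)$ is non-zero for each
$m\geq0$.
\end{Lemma}

\begin{proof}
The group $W$ permutes the evident $k$-basis of $T(Y)_m$. An orbit is
determined by the ordered list of the $k\Gamma$-basis elements of
positive degree which occur. The degrees add up to $m$, so there are
finitely many orbits. A list of length $s$ gives a stabilizer
isomorphic to $F^{s+1}$, which is of type $\FP_\infty$. This proves the
first statement.

The $k\Gamma$-module $\HH_1(Y^0)=\ZZ_1(E)$ is not finitely generated,
because $\HH_2(\Gamma;k)$ is infinite dimensional. Hence some $z$ in
$\HH_1(Y^0)$ has non-zero image in $\HH_1(Y)$. By the K\"unneth
formula, the class with $z$ in $m$ places and $1$ in the other places
has non-zero image in $\HH_mT(Y)$.
\end{proof}

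\begin{Theorem}
\label{thm:Thompson}
If a group $G$ contains $F$, then $\KP{kG}$ is not compactly generated.
\end{Theorem}

\begin{proof}
By lemma \ref{lem:embedding}, $G$ contains $W$. Let $U(Y)$ be the
complex of $kG$-modules induced from $T(Y)$. Induction is exact and
faithful and preserves type $\FP_\infty$. So by lemma \ref{lem:T}
there is a quasi-isomorphism $X\to U(Y^0)$ with $X$ of finite type,
and $\HH_m(X)\to\HH_mU(Y)$ is non-zero for each finite $Y$ and each
$m\geq0$.

Suppose that $\KP{kG}$ is compactly generated. The homology of $U(E)$
is concentrated in degree zero. By lemma \ref{lem:good} and
proposition \ref{pro:factor}, the map $X\to U(E)$ is homotopic to a
composite $X\to C\to U(E)$, where $C$ is of finite type with bounded
homology. Choose $m\geq0$ with $\HH_m(C)=0$, and let $X'$ and $C'$ be
the subcomplexes of $X$ and $C$ formed by the terms of degrees at most
$m+1$.

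These subcomplexes are finitely generated. So there is a finite $Y$
such that $U(Y)$ contains the image of $C'$ and the image of $X'$ under
the homotopy. Then the map $\HH_m(X)=\HH_m(X')\to\HH_mU(Y)$ factors
through $\HH_m(C')=0$, a contradiction.
\end{proof}

\end{document}
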